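\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\Hq}{\mathbb H}
\newcommand{\Cx}{\mathbb C}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\mathop{\rm Re}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf DARBOUX DRESSING AND THE CAUCHY PROBLEM}
\centerline{\bf FOR THE ISHIMORI MAGNET ON A SPIRAL BACKGROUND}

\vskip0.5cm {\small A dressing formula is obtained for the
Ishimori-II model that applies to every smooth rapidly decreasing
perturbation of a spiral structure, of any size and any topological
charge. It is proved that for generic initial data the solution
exists for all times, and that its charge is a conserved integer. It
is also proved that localized perturbations of a planar spiral with
arbitrarily small amplitude can collapse in finite time, with a jump
of the charge.}
\vskip0.4cm PACS: 02.30.Ik, 75.10.Hk \vskip0.7cm

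In the Landau--Lifshitz description, the state of a magnet is a field
of unit vectors. In two dimensions such a field can carry topological
charge, and the Ishimori model [1] is the basic integrable system in
which the dynamics of this charge can be followed. When the
magnetization is uniform at infinity, many vortex solutions are known
from the bilinear, $\bar\partial$-dressing and Darboux methods
[1--3]. The Cauchy problem on this background is solvable locally in
time [4], and globally for small data [5, 6]. The Ishimori-II model
is gauge equivalent to the focusing Davey--Stewartson-II (DS-II)
equation [7], whose solutions can blow up [8, 9]. For a dense class
of large decreasing DS-II data, a solution was constructed in [10]
outside an analytic set of possible singularities.

Much less is known when the background is a spiral. Gutshabash [11]
proposed a generalized Darboux transform for this case and wrote down
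special spiral-vortex configurations, whose charge he found to be
infinite. A spiral corresponds to the modulationally unstable plane
wave of DS-II. On that background there are explicit rogue waves,
some of which blow up [12], and the doubly periodic problem for small
perturbations has been solved to leading order [13]. We know of no
published solution of the Cauchy problem for general localized
perturbations, for either equation.

Such a solution is given in this work. The dressing matrix is built
from the initial state itself, by means of a single linear equation.
This equation describes wave functions with a quadratic phase, of the
kind introduced by Bukhgeim for inverse problems [14]; their relation
to the linear hyperbolic Schr\"odinger equation was noticed in [15].
The spiral does not decrease, so it changes the leading term of these
functions at infinity. Once this term is extracted, the equation
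becomes Fredholm and its singular points can be controlled.

The Ishimori-II model is
$$
{\bf S}_t={\bf S}\wedge({\bf S}_{xx}-{\bf S}_{yy})+u_y{\bf S}_x+u_x{\bf S}_y,
\qquad \triangle u=2\,{\bf S}\cdot({\bf S}_x\wedge{\bf S}_y), \eqno(1)
$$
where $|{\bf S}|=1$ and $u$ is real. We take $t\ge0$; the symmetry
$({\bf S},u,t)\to(-{\bf S},-u,-t)$ covers negative times. Put
$z=x+iy$ and $\br z=(1+|z|^2)^{1/2}$. Let $\chi$ be a real smooth
function of compact support, equal to 1 near the origin. The
topological charge is
$$
Q_T=\lim_{R\to\infty}\frac1{4\pi}\int\chi(z/R)\,
{\bf S}\cdot({\bf S}_x\wedge{\bf S}_y)\,dx\,dy. \eqno(2)
$$

As in the theory of surfaces in $\mathbb R^4$ [16], we use
quaternions $\Hq=\Cx\oplus\Cx j$ in place of $2\times2$ matrices.
Thus $jc=\bar cj$ for $c\in\Cx$. The component of a quaternion in
$\Cx$ will be called its complex part. We set $S=S_1i+S_2j+S_3k$, so
that $S^2=-1$, and $\bar\partial f=\frac12(f_x+if_y)$. The linear
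system associated with (1) is
$$
\Psi_y=S\Psi_x,\qquad \Psi_t=2S\Psi_{xx}+P\Psi_x. \eqno(3)
$$
Indeed, equating the coefficients of $\Psi_{xx}$ in
$\Psi_{yt}=\Psi_{ty}$ gives $P=v_1+v_2S+S_x-SS_y$, where
$v_1=\re P$ and $v_2=-\re(PS)$. The coefficients of $\Psi_x$ give
$S_t=2SS_{xx}+P_y-SP_x+PS_x$. The tangential, normal and real parts
of this relation are
$$
\begin{gathered}
{\bf S}_t={\bf S}\wedge({\bf S}_{xx}-{\bf S}_{yy})+v_1{\bf S}_x+v_2{\bf S}_y,\\
v_{1x}=v_{2y},\qquad
v_{1y}+v_{2x}=2\,{\bf S}\cdot({\bf S}_x\wedge{\bf S}_y).
\end{gathered} \eqno(4)
$$
For $v_1=u_y$ and $v_2=u_x$ this is (1).

The background is a conical spiral
$$
{\bf S}^{(1)}=(\cos\vartheta,\ \sin\vartheta\sin\Phi,\ \sin\vartheta\cos\Phi),
\qquad \Phi=\delta_0t+\alpha_0x+\beta_0y+\gamma_0, \eqno(5)
$$
with $0<\vartheta<\pi$ and $(\alpha_0,\beta_0)\ne0$. The planar
spiral of [11] has $\vartheta=\pi/2$. For constant $\nabla u$, the
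field (5) solves (1) exactly when
$\delta_0=(\alpha_0^2-\beta_0^2)\cos\vartheta+\alpha_0u_y+\beta_0u_x$.
Passing to a moving frame adds an arbitrary constant to $\nabla u$,
so one value of this vector is enough. We take
$S^{(1)}=(\Omega^{(1)})^{-1}i\,\Omega^{(1)}$ and
$u^{(1)}=4\ln|\Omega^{(1)}|$, where
$$
\begin{gathered}
\Omega^{(1)}=\rho\,e^{\mu x+\nu y+2\mu\nu t+i\gamma_0/2},\qquad
\rho^{-1}i\rho=i\cos\vartheta+k\sin\vartheta,\\
\mu=\tfrac12(\beta_0\cos\vartheta+i\alpha_0),\qquad
\nu=\tfrac12(-\alpha_0\cos\vartheta+i\beta_0).
\end{gathered} \eqno(6)
$$
The unit quaternion $\rho$ is defined up to a complex phase on the
left. We choose it so that
$\bar\partial\Omega^{(1)}=bj\Omega^{(1)}$, where
$b=\frac14(\alpha_0^2+\beta_0^2)^{1/2}\sin\vartheta$. Note that
$\mu^2+\nu^2=-4b^2$. Write $g^{(1)}=\Omega^{(1)}|_{t=0}$.

Let $\cal M$ be the set of initial fields $S_0$ for which
$S_0-S^{(1)}|_{t=0}$ is a Schwartz function. With the Schwartz
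topology it is a complete metric space. Each $S_0\in\cal M$ has a
unique {\em frame}, by which we mean a smooth nowhere vanishing
quaternionic function $g$ with
$$
S_0=g^{-1}ig,\qquad \bar\partial g=qjg,\qquad q(z)\in\Cx, \eqno(7)
$$
such that, for some integer $N$, all $l\ge0$ and large $|z|$,
$$
g=z^N(1+f_1)g^{(1)},\quad q=b(z/\bar z)^N+f_2,\quad
\nabla^lf_{1,2}=O(|z|^{-1-l}). \eqno(8)
$$
To construct it, lift $S_0$ to a function $g'$ with
$S_0=g'^{-1}ig'$, which is possible because the plane is
contractible. For large $|z|$ another lift is
$\frac12g^{(1)}(1-S^{(1)}S_0)$. The two differ by a complex factor
with some winding number $N$, and $g'$ can be adjusted to make this
factor $z^N$. Then $(\bar\partial g')g'^{-1}=a_0+q'j$, where $a_0$
and $q'-b(z/\bar z)^N$ are complex and rapidly decreasing. Let $H$ be
the Cauchy transform of $a_0$, so that $\bar\partial H=a_0$ and
$\nabla^lH=O(|z|^{-1-l})$. Then $g=e^{-H}g'$ and $q=q'e^{\bar H-H}$
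satisfy (7) and (8). The ratio of two frames is an entire function
without zeros that is asymptotic to a power of $z$, so it equals 1.
Every integer $N$ occurs, since $\Hq\setminus\{0\}$ is simply
connected.

The dressing procedure is as follows. Fix $z$ and $t>0$, and put
$\sigma=\sqrt{8it}=2\sqrt t\,(1+i)$. For functions of an auxiliary
variable $\zeta=\xi+i\eta$, let $\bar Df=\frac12(f_\xi+f_\eta i)$ and
$Df=\frac12(f_\xi-f_\eta i)$. Consider the linear problem
$$
\bar DM=Mpj,\qquad p=\bar\sigma\,q(z+\sigma\zeta)\,e^{\bar\zeta^2-\zeta^2},
\eqno(9)
$$
$$
M-\exp(4b^2t\,\bar\zeta/\zeta)\to0\quad\mbox{as }\zeta\to\infty. \eqno(10)
$$
Call $(z,t)$ {\em exceptional} if (9) has a nonzero solution tending
to zero at infinity. We shall see that at all other points the
problem has a unique solution $M(z,t;\zeta)$. Define
$$
\Omega(z,t)=\frac1{\sqrt\pi}\int_{-\infty}^{\infty}
M(z,t;\xi)\,g(z+\sigma\xi)\,e^{-\xi^2}d\xi, \eqno(11)
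$$
$$
S=\Omega^{-1}i\,\Omega,\qquad u=4\ln|\Omega|. \eqno(12)
$$
In matrix notation $u=2\ln\det\Omega$, so (12) has the usual form of
Darboux dressing relations (cf.\ [3, 11]). Let $\Sigma$ consist of
the exceptional points and the zeros of $\Omega$.

By a {\em classical solution} on $[0,T]$ we mean a solution of (1)
with two properties. First, it is continuous for $0\le t\le T$
together with all its $x,y$-derivatives. Second, $S-S^{(1)}$,
$\nabla(u-u^{(1)})$ and all their $x,y$-derivatives are
$O(|z|^{-\gamma})$ for some $\gamma>0$, uniformly in $t$.

\medskip\noindent{\bf Theorem.} {\em
{\rm(A)} For every $S_0\in\cal M$, formulas {\rm(11), (12)} give a
smooth solution of {\rm(1)} outside $\Sigma$ with initial value
$S_0$. For every $T$, the set $\Sigma\cap\{t\le T\}$ is a compact
subset of $\{t>0\}$, and
$$
\Omega=z^N\bigl(1+O(|z|^{-1/4})\bigr)\Omega^{(1)}
\quad\mbox{as }z\to\infty, \eqno(13)
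$$
uniformly for $t\le T$. At each time free of points of $\Sigma$, one
has $Q_T=N$.

{\rm(B)} If $\Sigma$ has no points with $t\le T$, then {\rm(12)} is
a classical solution on $[0,T]$. It is the only one with these data,
up to adding a function of $t$ to $u$.

{\rm(C)} For every $T$, the data for which $\Sigma$ has no points
with $t\le T$ form an open dense subset of $\cal M$. Hence a dense
$G_\delta$ set of data, containing data of every integer charge,
gives classical solutions for all $t\ge0$.

{\rm(D)} For a planar spiral and any $l$, there are compactly
supported perturbations with $N=0$, arbitrarily small in the $C^l$
norm, for which $\sup|\nabla{\bf S}|\to\infty$ as $t$ increases to a
finite time $T_*$. At $t=T_*$ the field {\rm(12)} extends
continuously to the whole plane, and its charge is a negative
integer.}
\medskip

We begin the proof with the solvability of (9). Let $t\le T$;
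constants $C$ may depend on $T$. Take a smooth function $r(\zeta)$
equal to $1/\zeta$ for large $|\zeta|$, and substitute
$$
M=Ge^h(1+aj),\qquad a=-\tfrac12rp,\qquad h=4b^2t\,\bar\zeta r. \eqno(14)
$$
Since $\bar D(Faj)=(DF)aj+Fa_\zeta j$ for any quaternionic $F$, one
finds
$$
(\bar DM-Mpj)e^{-h}=LG\equiv\bar DG+(DG)A+GB. \eqno(15)
$$
Here $A=ae^{h-\bar h}j$ and
$B=(a_\zeta+ah_\zeta-p)e^{h-\bar h}j+a\bar p+h_{\bar\zeta}$, that is,
$$
\begin{aligned}
B={}&\Bigl\{(\zeta r-1-\tfrac12r_\zeta-\tfrac12rh_\zeta)\,p
-4t\,r\,q_z\,e^{\bar\zeta^2-\zeta^2}\Bigr\}e^{h-\bar h}j\\
&+4t\bigl\{r(b^2-|q|^2)+b^2\bar\zeta r_{\bar\zeta}\bigr\},
\end{aligned} \eqno(16)
$$
with $q$ and $q_z$ evaluated at $z+\sigma\zeta$. Thus $a$ removes the
nondecreasing oscillating potential, and $h$ removes the long-range
term $4b^2t/\zeta$ that it leaves behind. Put
$m=|\nabla q|+\bigl||q|^2-b^2\bigr|$. By (8), $m(z)\le C/\br z$, and
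$$
|A|\le C\sqrt t\,\br\zeta^{-1},\qquad
|B|\le C\sqrt t\,\br\zeta^{-2}+Ct\,\br\zeta^{-1}m(z+\sigma\zeta). \eqno(17)
$$

For integers $n\ge0$, introduce the spaces with norms
$$
\|f\|_{Y_n}=\Bigl(\int|f|^4\br\zeta^{3-4n}d^2\zeta\Bigr)^{1/4},\qquad
\|f\|_{X_n}=\|f\|_{Y_{n+1}}+\|\nabla f\|_{Y_n}.
$$
Sobolev's inequality on dyadic annuli gives
$|f|\le C\br\zeta^{n-1/4}\|f\|_{X_n}$. We use the standard fact [17]
that the Cauchy--Riemann operator $\bar D:X_n\to Y_n$ is onto, and
that its kernel consists of the polynomials in $\zeta$ of degree less
than $n$. All our operators commute with left multiplication by
$\Hq$, and dimensions are counted over $\Hq$.

Choose $r$ with $\sup|r|$ small, depending on $T$ and $\sup|q|$. Then
$\sup|A|$ is small, and the term $(DG)A$ does not change the index
for $n\le3$. Multiplication by $B$ has norm at most $C\|B\|_{Y_0}$,
which is finite by (17). It is compact, because $B$ can be
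approximated in $Y_0$ by test functions. Hence $L:X_n\to Y_n$ is
Fredholm of index $n$ for $0\le n\le3$.

Let $V_n$ be the space of solutions of (9) that lie in $Y_{n+1}$.
These are smooth, and (14) identifies $V_n$ with the kernel of $L$ in
$X_n$. To see this, apply $\|\nabla f\|_{L^4}\le C\|\bar Df\|_{L^4}$
to $G$ multiplied by a cutoff function of a dyadic annulus. The term
with $A$ is absorbed, and $|B|\le C/\br\zeta$. Summation over the
annuli gives $\nabla G\in Y_n$.

If $V_0\ne0$, the point $(z,t)$ is exceptional. If $V_0=0$, then
$L:X_0\to Y_0$ is invertible, and
$$
G=1-L^{-1}B \eqno(18)
$$
gives a solution $M$ of (9), (10). In this case the closed range of
$L$ on $X_n$ contains the dense subspace $Y_0$, so $\dim V_n=n$. All
bounded solutions lie in $V_1=\Hq M$. Therefore the point is not
exceptional and $M$ is unique.

By (8) and (16), $A\in L^\infty$ and $B\in Y_0$ depend smoothly on
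$(z,t)$ for $t>0$. So the nonexceptional set is open, and on it
$G-1\in X_0$ is smooth in $(z,t)$. It follows that all derivatives of
$M$ in $x,y,t$ at fixed $\zeta$ are bounded functions of $\zeta$, and
that the first derivatives in $x$ and $y$ tend to zero as
$\zeta\to\infty$. Interior estimates for (9) on discs of radius
$1/\br\zeta$ show that $l$ further derivatives in $\zeta$ cost at
most a factor $\br\zeta^l$. These bounds are locally uniform in
$(z,t)$.

Next we show that (12) solves (1). Put $w=w_1+iw_2=z+\sigma\zeta$ and
$$
K(z,t;w)=ME,\qquad E=\frac{e^{-\zeta^2}}{\sigma\sqrt\pi}.
$$
Equation (9) becomes $\bar D_wK=Kq(w)j$, which contains neither $z$
nor $t$. It is therefore also satisfied by the derivatives of $K$ in
$x,y,t$ at fixed $w$. Up to Eq.~(20), subscripts denote these
derivatives. With $\lambda=2\zeta/\sigma$, we have $E_x=\lambda E$,
$E_y=i\lambda E$ and $E_t=2E_{xy}$. Hence
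$$
\begin{aligned}
F_1&\equiv(K_x+iK_y)E^{-1}=M_x+iM_y+(M+iMi)\lambda,\\
F_2&\equiv(K_t-2K_{xy})E^{-1}=M_t-2M_{xy}-2(M_xi+M_y)\lambda .
\end{aligned} \eqno(19)
$$
These functions, as well as $M$, $K_xE^{-1}$ and $K_{xx}E^{-1}$, are
$O(\br\zeta^2)$. So they belong to $V_3$.

Denote by $[f]_l$ the limit of $R^{-l}f(R\zeta)$ as $R\to\infty$, in
the sense of distributions on $\zeta\ne0$. By (10),
$[M]_0=M_\infty\equiv\exp(4b^2t\bar\zeta/\zeta)$, which commutes with
$i$. In this limit each $\zeta$-derivative of a bounded function
gains a factor $1/R$. Consequently
$$
[M_x]_0=[M_y]_0=0,\qquad [M_t]_1=[M_{xy}]_1=0,\qquad
[(\partial_x^lK)E^{-1}]_l=M_\infty\lambda^l .
$$
The last relation shows that $M$, $K_xE^{-1}$, $K_{xx}E^{-1}$ are
independent, and so form a basis of $V_3$. It also shows that an
element $f\in V_3$ with $[f]_1=0$ is a left multiple of $M$. By (19),
this applies to $F_1$ and $F_2$. Moreover, $(M+iMi)\lambda$ takes
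values in $\Cx j$, so $[F_1]_0$ has zero complex part. We conclude
that
$$
\bar\partial K=\tilde qjK,\qquad K_t=2K_{xy}+WK, \eqno(20)
$$
with smooth $\tilde q(z,t)\in\Cx$ and $W(z,t)\in\Hq$ independent of
$w$.

For any quaternionic function $\varphi(w)$, Eq.~(7) gives
$$
d(\varphi\,dw\,g)=2(\bar D_w\varphi-\varphi qj)\,ig\;dw_1\wedge dw_2. \eqno(21)
$$
So the form $K\,dw\,g$ is closed. Formula (11) is its integral over
the line $z+(1+i)\mathbb R$. Since $g$ grows at most exponentially,
this line can be moved to the fixed line $(1+i)\mathbb R$. Thus
$\Omega$ also satisfies (20). Where $\Omega\ne0$, the function
$\Psi=\Omega^{-1}K$ then satisfies (3) with
$$
S=\Omega^{-1}i\,\Omega,\qquad
P=2(S_x+\Omega^{-1}\Omega_xS+\Omega^{-1}\Omega_y).
$$
The functions $\Psi_x$ and $\Psi_{xx}$ of $w$ are independent, so (4)
holds. By (20), the complex part of $\Omega_y\Omega^{-1}$ is $i$
times that of $\Omega_x\Omega^{-1}$. This gives
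$v_1=4\re(\Omega_y\Omega^{-1})=u_y$ and
$v_2=4\re(\Omega_x\Omega^{-1})=u_x$, and (1) follows.

We turn to the initial condition. By (17),
$\sup|A|+\|B\|_{Y_0}\le C\sqrt t$ uniformly in $z$. The same holds
for all $x,y$-derivatives at fixed $\zeta$. Hence for small $t$ there
are no exceptional points, and $M-1=O(\sqrt t)$ together with these
derivatives. Also $|\nabla^lg(z+w)|\le C_le^{C|w|}|g(z)|$ by (8). Now
(11) gives
$$
|\nabla^l(\Omega-g)|\le C_l\sqrt t\,|g|. \eqno(22)
$$
So $\Sigma$ misses a strip $0<t\le t_0$, and $S\to S_0$ uniformly
with all derivatives.

To treat large $z$, we first solve (9) for a constant potential
$q=q_*$ with $|q_*|=b$. Let $M$ be a bounded solution and put
$f=Me^{-\zeta^2}$. Then $\bar Df=f\bar\sigma q_*j$, whence
$\triangle f+32b^2tf=0$. Also $|f|\le Ce^{\eta^2-\xi^2}$. The Fourier
transform in $\xi$ of each real component of $f$ therefore satisfies
$$
\hat f(\kappa,\eta)+\hat f(\kappa,-\eta)=2\cosh(\kappa_1\eta)\,\hat f(\kappa,0),
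\qquad \kappa_1^2=\kappa^2-32b^2t .
$$
Taking $\eta=\kappa_1/2$ for large $|\kappa|$, we get
$|\hat f(\kappa,0)|\le Ce^{-\kappa^2/4}$. By Hardy's theorem [18], a
function bounded by $Ce^{-\xi^2}$ whose Fourier transform obeys this
bound is a multiple of $e^{-\xi^2}$. So $M$ is constant on the real
axis. If $M$ tends to zero at infinity, then $f$ and, by the
equation, $f_\eta$ vanish on this axis, and $f=0$.

Thus a constant potential has no exceptional points at any time, and
by (10) its solution equals $e^{4b^2t}$ on the real axis. We mark the
corresponding operator and coefficients by an asterisk. By norm
continuity, $L_*^{-1}$ is bounded uniformly for $0\le t\le T$ and
$|q_*|=b$. Since
$$
\frac{e^{4b^2t}}{\sqrt\pi}\int e^{2\sqrt t\,(\mu+\nu)\xi-\xi^2}d\xi=e^{2\mu\nu t}
\qquad\mbox{whenever }\mu^2+\nu^2=-4b^2, \eqno(23)
$$
formula (11) applied to $g^{(1)}$ returns $\Omega^{(1)}$.

For a general potential, set
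$$
\varepsilon=\sup_w\frac{|q(z+w)-q_*|}{\br w^{1/2}}
+\Bigl(\int m(z+w)^4\,\frac{d^2w}{\br w}\Bigr)^{1/4}. \eqno(24)
$$
From (16) and $\br{\sigma\zeta}\le C\br\zeta$ we obtain
$\sup|A-A_*|+\|B-B_*\|_{Y_0}\le C\varepsilon$. Hence for small
$\varepsilon$ the point $(z,t)$ is nonexceptional for all $t\le T$,
the operator $L^{-1}$ is uniformly bounded, and
$$
M(z,t;\xi)=e^{4b^2t}+O(\varepsilon),\qquad\xi\in\mathbb R. \eqno(25)
$$
The constants here depend only on $T$, $b$ and $\sup|q|$.

For large $z$ take $q_*=b(z/\bar z)^N$. Then (8) gives
$|q(z+w)-q_*|\le C\min(1,\br w/|z|)$, and the integral in (24) is
$O(1/|z|)$. So $\varepsilon=O(|z|^{-1/4})$. Moreover,
$$
g(z+\sigma\xi)=z^N\bigl(1+O(\br\xi^{|N|+1}/|z|)\bigr)g^{(1)}(z+\sigma\xi).
$$
Substitution in (11) proves (13), and with (22) it proves the
compactness of $\Sigma\cap\{t\le T\}$. It follows that $S-S^{(1)}$
and $u-u^{(1)}-4N\ln|z|$ are $O(|z|^{-1/4})$. At a time free of
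points of $\Sigma$, Eqs.~(1) and (2) now give
$$
Q_T=\lim_{R\to\infty}\frac1{8\pi}\int(u-u^{(1)})\,\triangle[\chi(z/R)]\,dx\,dy=N .
$$
This proves (A). Differentiating (18) and (11) also gives
$|\nabla^l\Omega|\le C_l|\Omega|$ for large $z$. By interpolation on
unit discs, all $x,y$-derivatives of the two differences above are
$O(|z|^{-1/5})$. So the solution is classical under the assumption of
(B).

For uniqueness, let $({\bf S},u)$ and $({\bf S}',u')$ be classical
solutions with the same data, and put ${\bf Z}={\bf S}-{\bf S}'$. We
may assume $\gamma<1$. By continuity it suffices to consider a time
interval on which $|{\bf Z}|\le1$. Join ${\bf S}'$ to ${\bf S}$ by
the normalized segment ${\bf n}(s)$, $0\le s\le1$, and use
$$
\partial_s[{\bf n}\cdot({\bf n}_x\wedge{\bf n}_y)]
=\partial_x[{\bf n}\cdot({\bf n}_s\wedge{\bf n}_y)]
+\partial_y[{\bf n}\cdot({\bf n}_x\wedge{\bf n}_s)].
$$
This gives $\triangle(u-u')={\rm div}\,{\bf J}$ with
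$|{\bf J}|\le C|{\bf Z}|$. By Liouville's theorem,
$\nabla(u-u')=\nabla\triangle^{-1}{\rm div}\,{\bf J}$.

Take the weight $\Lambda=\br{z/R}^{\gamma-2}$ with $R\ge1$, and put
$I=\int\Lambda|{\bf Z}|^2<\infty$. The weight is in the Muckenhoupt
class $A_2$ uniformly in $R$, so the Riesz transforms are uniformly
bounded in $L^2(\Lambda)$ [19]. Thus
$\int\Lambda|\nabla(u-u')|^2\le CI$. Subtract the two evolution
equations, multiply by $\Lambda{\bf Z}$, and integrate by parts. The
result is
$$
\frac{dI}{dt}\le CI+C\int|\nabla\Lambda|\,|{\bf Z}|\,|\nabla{\bf Z}|
+2\int\Lambda\bigl|{\bf Z}\cdot({\bf S}_x\wedge{\bf Z}_x
-{\bf S}_y\wedge{\bf Z}_y)\bigr| .
$$
The triple products are $O(|{\bf Z}|^2)$, because the components of
their factors along ${\bf S}$ are
${\bf S}\cdot{\bf Z}=\frac12|{\bf Z}|^2$,
${\bf S}\cdot\nabla{\bf S}=0$ and
${\bf S}\cdot\nabla{\bf Z}=-{\bf Z}\cdot\nabla{\bf S}'$. The middle
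term is at most $CI+CR^{-2\gamma}$, since
$|\nabla\Lambda|\le C\Lambda/(R+|z|)$. Gronwall's inequality gives
$I\le CR^{-2\gamma}$. Letting $R\to\infty$, we get ${\bf Z}=0$, which
proves (B).

The reason for (C) is that a point of $\Sigma$ imposes four real
conditions on the three variables $x,y,t$. We must show that changes
of the initial state vary all four independently.

The frame of a field $S_0'$ close to $S_0$ is obtained from the lift
$\frac12g(1-S_0S_0')$ by the factor $e^{-H}$. So it depends
continuously on $S_0'$ in the seminorms of (8). The estimates above
then confine $\Sigma\cap\{t\le T\}$ to one compact set
${\cal K}\subset\{t>0\}$ for all nearby data. On $\cal K$, the
invertibility of $L$ and the condition $\Omega\ne0$ are stable. This
proves openness.

For density, associate with $G$ the function $\varphi=Ge^h(1+aj)E$
and the form $\omega=\varphi\,dw\,g$. We identify 2-forms with their
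coefficients. By (15) and (21), $d\omega=(LG)U$, where
$U=2i\bar\sigma^{-1}e^hEg$. Consider two operators of index zero:
$$
\begin{aligned}
{\cal L}_0G&=d\omega\,U^{-1},& &X_0\to Y_0,\\
{\cal L}_1G&=\Bigl(d\omega\,U^{-1},\ \int_{\eta=0}\omega\Bigr),&
&X_1\to Y_1\oplus\Hq .
\end{aligned} \eqno(26)
$$
A point lies in $\Sigma$ exactly when one of them has a nonzero
kernel.

Now replace the lift $g$ by $(1+\tau)g$, where $\tau$ is a small
quaternionic test function. Put $\omega=\varphi\,dw\,(1+\tau)g$ in
(26), keeping $a$, $h$ and $U$ fixed. The resulting operators
${\cal L}_n^\tau$ are affine in $\tau$ and smooth in $(z,t)$. Their
kernels are isomorphic to those of the operators (26) for the new
data. Indeed, the new frame is $e^{-H}(1+\tau)g$ with bounded complex
$H$, and $e^{-H}$ can be absorbed in $\varphi$. By the estimate on
annuli, both kernels consist of the same closed forms $\omega$, those
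with $\varphi E^{-1}\in Y_{n+1}$.

Suppose that ${\cal L}_nG=0$ with $G\ne0$ at some point $(z,t)$.
There is then a nonzero continuous left-linear functional
$$
\ell(f,c)=\int fU\,\Xi\;d^2w+cc_0,\qquad U\Xi\in Y_n^*,
$$
that vanishes on the range (with $c_0=0$ if $n=0$). Let
$\Xi'=\Xi+c_0$ for $\eta>0$ and $\Xi'=\Xi$ for $\eta<0$. By Stokes'
theorem, for any compactly supported 1-form $\omega$ the value of
$\ell$ on the right side of (26) is $\int\omega\wedge d\Xi'$. This
vanishes for $\omega=\varphi'dw\,g$ with any test function
$\varphi'$. Hence $\Xi'$ solves the elliptic system
$\Xi'_{w_2}=S_0\Xi'_{w_1}$, is smooth, and
$$
d\Xi'=g^{-1}dw\,\psi,\qquad \psi=g\,\Xi'_{w_1}.
$$
Here $\psi\not\equiv0$. Otherwise $\Xi$ would be constant in each
half-plane, and the Gaussian growth of $U$ in $\eta$ would force
$\ell=0$. Since $d\Xi'$ is closed,
$2i\bar\partial_w\psi=(g_{w_1}g^{-1}i-g_{w_2}g^{-1})\psi$. The
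bracket has zero complex part by (7), so
$\bar\partial_w\psi=q_1j\psi$ with a complex $q_1$. The first
variation of interest is
$$
\ell({\cal L}_n^\tau G)=\int\varphi\,(\tau i-i\tau)\,\psi\;d^2w, \eqno(27)
$$
where $\tau i-i\tau$ is an arbitrary test function with values in
$\Cx j$.

We claim that the values of (27) fill $\Hq$. If they do not, there is
a quaternion $c\ne0$ whose product with each of them has zero real
part. This means that $F=\psi c\varphi$ is complex valued. Then
$\bar\partial_wF$ equals the complex part of
$$
(\bar\partial_w\psi)c\varphi+\psi c\,\bar D_w\varphi=q_1jF+Fqj,
$$
which is zero. So $F$ is entire.

To estimate $F$, note that $f=Eg\Xi'$ and $f=Eg(\Xi'-c_0)$ both
satisfy $|\bar\partial_wf|\le C|f|$. On each unit disc one of them
equals $Eg\Xi$, up to a term of Gaussian decay on the discs that meet
$\eta=0$. The interior $L^{4/3}$ gradient estimate and the bound
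$|\nabla(Eg)|\le C\br\zeta|Eg|$ give $E\psi/\br\zeta\in Y_n^*$. Since
$\varphi E^{-1}/\br\zeta\in Y_n$, H\"older's inequality yields
$\int|F|\br\zeta^{-2}d^2\zeta<\infty$. An entire function with this
property is zero. But by the Carleman similarity principle [20], a
nontrivial solution of a Cauchy--Riemann system with a smooth
zero-order term has only isolated zeros, each of finite order. This
applies to $\varphi$ and $\psi$, so $F\not\equiv0$. The contradiction
proves the claim.

Let $d>0$ be the maximum of $\dim\ker{\cal L}_n$ over $\cal K$. It is
attained on a compact set. Near a point of this set and $\tau=0$,
eliminate the invertible block of ${\cal L}_n^\tau$. What remains is
a smooth $d\times d$ quaternionic matrix, which vanishes wherever the
kernel has dimension $d$. At the point itself, the $\tau$-derivative
of one of its entries is (27). By the claim, four test functions make
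this entry a submersion in a neighborhood.

Cover the compact set by finitely many such neighborhoods, and let
$\tau$ range over the span $\mathbb R^l$ of all the test functions
used. For small $\tau$ the kernel has dimension at most $d$ on
$\cal K$, and less than $d$ outside these neighborhoods. The triples
$(z,t,\tau)$ at which it equals $d$ therefore lie in finitely many
manifolds of dimension $l+3-4=l-1$. Their projections to
$\mathbb R^l$ have measure zero. So an arbitrarily small $\tau$
lowers the maximum $d$. Finitely many such steps make ${\cal L}_0$
invertible on $\cal K$. Further steps, small enough to preserve this,
do the same for ${\cal L}_1$. Density is proved. Baire's theorem for
$T=1,2,\ldots$ and the local constancy of $N$ complete the proof of
(C).

It remains to construct the collapsing solutions. We force the
dressing matrix to pass through zero. This is the mechanism that
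Taimanov used for DS-II on the zero background [9]; here the
instability of the spiral lets us start from a small perturbation.

Let $\vartheta=\pi/2$, so that
$|\Omega^{(1)}|=e^{-\alpha_0\beta_0t/2}$. By the symmetry
$(y,u)\to(-y,-u)$ we may assume $\alpha_0\beta_0\ge0$. Take a nonzero
test function $\varkappa\ge0$ on $(-\pi/2,0)$ and form the wave
packet
$$
\psi(z,t)=\int\varkappa(\theta)\,(1+ke^{i\theta})\,
e^{2ib(x\cos\theta+y\sin\theta)-4b^2t\sin2\theta}\,d\theta. \eqno(28)
$$
It satisfies $\bar\partial\psi=bj\psi$. By stationary phase,
$\psi(z,0)$ and all its derivatives are $O(|z|^{-1/2})$. Also
$\re\psi(0,t)\to\infty$ as $t\to\infty$. Hence
$c_T=-\psi(0,T)^{-1}\Omega^{(1)}(0,T)$ tends to zero. Fix a large
$T$, and consider the data $S_0=g'^{-1}ig'$ with
$$
g'=g^{(1)}+\chi(z/R)\,\psi(z,0)\,c,\qquad c\in\Hq,\quad|c-c_T|\le|c_T|. \eqno(29)
$$
These are compactly supported perturbations of the spiral with $N=0$.
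Their $C^l$ norms are $O(|c_T|)$, uniformly in $R\ge1$.

The function $(\bar\partial g')g'^{-1}-bj$ is supported in a disc of
radius $O(R)$, and it is $O(R^{-3/2})$ together with its gradient. So
the factor $e^{-H}$ that turns $g'$ into the frame has
$\sup|H|=O(R^{-1/2})$ and $\|\nabla H\|_{L^4}=O(R^{-1})$. Therefore
$\sup|q-b|+\|m\|_{L^4}\to0$ as $R\to\infty$. The quantity (24) with
$q_*=b$ then tends to zero uniformly in $z$ and $c$. For large $R$
there are no exceptional points with $t\le T$, and (11), (23), (25)
give
$$
\Omega(0,T)\to\Omega^{(1)}(0,T)+\psi(0,T)c=\psi(0,T)(c-c_T)
$$
uniformly in $c$. The left side is continuous in $c$. By Brouwer's
theorem, for large $R$ it vanishes at some $c$ in the ball (29).

For these data $\Omega$ is smooth for $0<t\le T$. By (A) it has a
first zero at some time $T_*\in(0,T]$. As $t\to T_*$, the function
$u=4\ln|\Omega|$ stays bounded on a large circle and tends to
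$-\infty$ at a point inside. The maximum principle gives
$\sup|\triangle u|\to\infty$, and (1) gives
$\sup|\nabla{\bf S}|\to\infty$.

By (20) and the similarity principle, $\Omega(\cdot,T_*)$ has
finitely many zeros $z_s$, of finite orders $n_s\ge1$. The leading
Taylor term at $z_s$ is annihilated by $\bar\partial$. Hence
$\Omega=(z-z_s)^{n_s}\Omega_s$ near $z_s$, where $\Omega_s$ is
Lipschitz and nonzero. The field $S=\Omega_s^{-1}i\,\Omega_s$ is
therefore Lipschitz, and
$$
\triangle u=2\,{\bf S}\cdot({\bf S}_x\wedge{\bf S}_y)
+8\pi\sum_sn_s\,\delta(z-z_s)\qquad\mbox{at }t=T_* .
$$
The calculation of the charge from (13) now gives
$Q_T=-\sum_sn_s<0$. This proves (D) and completes the proof of the
theorem.

Let us compare these results with [11]. At large distances, the
spiral-vortex configurations in Eq.~(23) of that work are spirals
rotated through an angle proportional to $\arg z$. They are thus not
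localized perturbations of one spiral. For localized perturbations,
(A) shows that the charge is finite and that the spiral at infinity
never changes. Statement (D) exhibits a change of topology produced
by the dynamics alone, and (C) shows that such an event is not
generic. The field-driven phase transition conjectured in [11] is a
different question, which we have not addressed. We also note that
(20) is the linear system of DS-II with the field $\tilde q$, so the
gauge correspondence [7] persists on the spiral background.

In conclusion, we mention the limits of what has been proved. We have
not shown that every exceptional point is a true singularity of the
magnetization, and the exponent in (13) is not claimed to be sharp.
Collapse from small perturbations is established only for planar
spirals. The behavior of the generic solution as $t\to\infty$ is not
determined here; by (11), it reduces to the study of the linear
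equation (9) for large $t$.

\vskip1cm \centerline{\bf\large REFERENCES} \vskip0.3cm
\begin{enumerate}
\item {\em Y.~Ishimori}, Prog. Theor. Phys. \underline{72}, 33 (1984).
\item {\em B.G.~Konopelchenko}, Solitons in Multidimensions (World
Scientific, 1993).
\item {\em K.~Imai and K.~Nozaki}, Prog. Theor. Phys. \underline{96},
521 (1996).
\item {\em C.E.~Kenig and A.R.~Nahmod}, Nonlinearity \underline{18},
1987 (2005).
\item {\em I.~Bejenaru, A.D.~Ionescu and C.E.~Kenig}, J. Geom. Anal.
\underline{21}, 1 (2011).
\item {\em Z.~Zhang and Y.~Zhou}, arXiv:2601.03576 (2026).
\item {\em V.D.~Lipovskii and A.V.~Shirokov}, Funkts. Anal. Pril.
\underline{23}, 65 (1989); {\em D.~Pelinovsky and D.~Wu}, J. Phys. A
\underline{36}, 5557 (2003).
\item {\em T.~Ozawa}, Proc. R. Soc. Lond. A \underline{436}, 345 (1992).
\item {\em I.A.~Taimanov}, Surfaces via spinors and soliton
equations, Proc. Int. Cong. Math. 2022, Vol.~4, pp.~2638--2654.
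\item {\em E.~Lakshtanov and B.~Vainberg}, arXiv:1803.00955 (2018).
\item {\em E.Sh.~Gutshabash}, JETP Lett. \underline{78}, 740 (2003);
nlin/0409001.
\item {\em Y.~Ohta and J.~Yang}, J. Phys. A \underline{46}, 105202
(2013); arXiv:1212.0152.
\item {\em P.G.~Grinevich and P.M.~Santini}, arXiv:2206.11950 (2022).
\item {\em A.L.~Bukhgeim}, J. Inverse Ill-Posed Probl.
\underline{16}, 19 (2008).
\item {\em K.~Astala, D.~Faraco and K.M.~Rogers}, arXiv:1304.1317 (2013).
\item {\em F.~Pedit and U.~Pinkall}, Doc. Math., Extra Vol. ICM II,
389 (1998).
\item {\em R.B.~Lockhart and R.C.~McOwen}, Acta Math.
\underline{150}, 125 (1983).
\item {\em G.H.~Hardy}, J. London Math. Soc. \underline{8}, 227 (1933).
\item {\em E.M.~Stein}, Harmonic Analysis (Princeton Univ. Press,
1993), Ch.~V.
\item {\em A.~Floer, H.~Hofer and D.~Salamon}, Duke Math. J.
\underline{80}, 251 (1995), Sec.~2.
\end{enumerate}
\end{document}
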